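\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Common splitting fields of division algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Krashen and Lieblich: after a regular
field extension which is injective on Brauer groups, classes of equal period
are split by the same finite extensions and by the same curves of genus $1$.
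Both cases are deduced from Amitsur's theorem by means of one observation about
finite abelian groups, and a single field serves for all Brauer classes at
once. We also show that for classes of odd period the argument applies to
curves of every genus.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the construction of division algebras which cannot
be told apart by their small splitting fields. By Amitsur's theorem \cite{Am},
the collection of all splitting fields of a Brauer class determines the cyclic
group it generates. Maximal subfields, and even finite splitting fields, can
determine far less (see \cite{GarSalt,Meyer,Tik,KMRRS}). Krashen and Lieblich
\cite[Theorem~5.2]{KL} showed that this remains so when function fields of
genus $1$ curves are allowed as well. Namely, if the period of $\beta$ divides
that of $\alpha$, one can enlarge the ground field, without splitting any
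nonzero Brauer class, so that each field of these two kinds which splits
$\alpha$ also splits $\beta$. We reprove their result, in all characteristics
and in a slightly stronger form, as Theorem~\ref{main}.

Why should the period be all that matters? Suppose that $K$ splits $\alpha$,
and extend the ground field in a generic way so that $K$ splits $\beta$. A less
generic way to reach the same end is to make $\beta$ equal to a multiple
$j\alpha$, and by Amitsur's theorem this costs only the subgroup
$\gen{\beta-j\alpha}$ of the Brauer group. The generic extension can therefore
kill only classes lying in all of these subgroups, and their intersection is
zero (Lemma~\ref{intersection}). For finite $K$, separable or not, this is the
entire proof. For a curve of genus $1$ we argue in the same way, with $\alpha$
replaced by the obstruction class of the generic point of the Jacobian.

The proof in \cite{KL} imports the finite case from
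\cite[Lemma~7.4, Corollary~7.6]{KMRRS}, treats curves by specializing a Brauer
class on the Picard scheme, and assembles the steps by a transfinite recursion
for ``regularly compact'' classes of fields. Here the finite case is proved in
a few lines, and the same lemma handles curves using a single class over a
field. The assembly is done by one statement about rational points
(Proposition~\ref{saturation}), which keeps track of neither the given algebras
nor their splitting fields.

The constructions themselves come from earlier work. Weil restrictions of
Severi--Brauer varieties are a familiar tool, and our tower of fields is a
variant of one used by Merkurjev and Suslin; for both, see \cite{Duc}. The
extension used for curves is that of \cite[Lemma~3.7]{KL}, which has a
precursor for cyclic algebras in \cite{Tik}. Lemma~\ref{generic period} can be
extracted from the work of Lichtenbaum \cite{Lich} and of Ciperiani and Krashen
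\cite{CK} on the Tate pairing, but we prove it directly.

The last section, which is not needed for the main theorem, concerns
\cite[Question~5.3]{KL} on curves of higher genus. We find that the answer is
positive for odd periods and negative for period $2$. The results of
\cite[Section~6]{KL} on surfaces and threefolds are independent of all this,
and we do not revisit them.

\section{Preliminaries on splittings and obstructions}

By a \textbf{variety} we mean a smooth, geometrically integral, separated
scheme of finite type over a field, and by a \textbf{curve} a projective
variety of dimension $1$. We write $F^s$ for a separable closure of a field
$F$, $\Br(L/F)$ for the kernel of $\Br(F)\to\Br(L)$, and $\per\alpha$ for the
order of a Brauer class $\alpha$. We will use three classical facts.

First, let $X_\gamma$ be a Severi--Brauer variety with class
$\gamma\in\Br(F)$. It has a point over a field $L/F$ exactly when $\gamma_L=0$,
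and Amitsur's theorem (\cite{Am}, \cite[Theorem~5.4.1]{GS}) states that
\begin{equation}\label{amitsur}
\Br(F(X_\gamma)/F)=\gen{\gamma}.
\end{equation}

Second, for any variety $Y/F$ the map $\Br(Y)\to\Br(F(Y))$ is injective
\cite[Corollary~1.8]{Gro}. Pulling back along a point, we get
\begin{equation}\label{specialize}
\Br(F(Y)/F)\subset\Br(L/F)\quad\text{whenever } Y(L)\neq\emptyset.
\end{equation}

Third, for a curve $C/F$ and a field $L/F$, let $\Pic_C(L)$ be the group of
Galois invariant divisor classes on $C_{L^s}$. Its degree $0$ part is $J(L)$,
where $J$ is the Jacobian of $C$. There is an exact sequence, natural in $L$,
\begin{equation}\label{obstruction}
\Pic(C_L)\longrightarrow\Pic_C(L)\overset{\partial}{\longrightarrow}
\Br(L)\longrightarrow\Br(L(C))
\end{equation}
(see \cite[Section~2]{CK}). If $\ms L$ is a line bundle in the class $\lambda$,
then $\partial\lambda$ is represented by the scalars by which chosen
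isomorphisms $\sigma^*\ms L\to\ms L$ fail to be a descent datum. Taking
determinants of the induced maps on $H^i(\ms L)$ shows that
\begin{equation}\label{determinant}
h^i(\lambda)\cdot\partial\lambda=0.
\end{equation}

To these we add the observation on which the proof rests.

\begin{lem}\label{intersection}
If $\alpha,\beta\in\Br(F)$ and $\per\beta\mid\per\alpha$, then
$\bigcap_{j\geq1}\gen{\beta-j\alpha}=0$.
\end{lem}
\begin{proof}
The element $\alpha$ has maximal order in the finite abelian group
$A=\gen{\alpha,\beta}$, so $A=\gen\alpha\oplus B$ for some subgroup $B$. Choose
$j\geq1$ with $\beta'=\beta-j\alpha\in B$. If a multiple $r(\beta'-\alpha)$ lies
in $\gen{\beta'}$, then $r\alpha\in B$, so $r\alpha=0$ and $r$ kills $A$. Thus
$\gen{\beta'}\cap\gen{\beta'-\alpha}=0$.
\end{proof}

\section{Saturating a field by inert extensions}

In this section we construct the field over which the theorem will hold.

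\begin{defn}
Following \cite{KL}, we call an extension $L/F$ \textbf{inert} if it is regular
and $\Br(L/F)=0$. We call a variety $Y/F$ inert if $F(Y)/F$ is inert, and we
call $F$ \textbf{saturated} if every inert variety over $F$ has an $F$-point.
\end{defn}

Inertness is transitive. It also passes to directed unions, since a splitting
of an algebra involves only finitely many scalars.

\begin{prop}\label{saturation}
Every field $k$ has a saturated inert extension.
\end{prop}
\begin{proof}
Put $k_0=k$. Given $k_i$, use Zorn's lemma to choose a maximal set $S_i$ of
isomorphism classes of $k_i$-varieties such that the product of each finite
subset of $S_i$ is inert. Let $k_{i+1}$ be the directed union of the function
fields of these products. It is inert over $k_i$, and each member of $S_i$ has
a $k_{i+1}$-point. The field $F=\bigcup k_i$ is then inert over every $k_i$.

Let $Y/F$ be an inert variety, and write $Y=Z_F$ for a variety $Z$ over some
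$k_i$. If $P$ is the product of a finite subset of $S_i$, then
$k_i(P)\subset F$, and so $k_i(P\times Z)\subset F(Y)$. As $F(Y)/k_i$ is inert,
so is $P\times Z$. By maximality $Z\in S_i$, and hence $Y(F)\neq\emptyset$.
\end{proof}

\section{Comparison of Brauer classes by their splitting fields}

We now come to the main theorem. Its numbered assertions make up
\cite[Theorem~5.2]{KL}.

\begin{thm}\label{main}
Every field $k$ has an inert extension $F$ with the following property. Let
$\ms K$ consist of the finite extensions of $F$ and the function fields of
genus $1$ curves over $F$. If $\alpha,\beta\in\Br(F)$ and
$\per\beta\mid\per\alpha$, then every field in $\ms K$ which splits $\alpha$
splits $\beta$. In particular:
\begin{enumerate}
\item If $\ms A_1,\ms A_2\subset\Br(k)$ and $\per\alpha_2\mid\per\alpha_1$ for
all $\alpha_1\in\ms A_1$ and $\alpha_2\in\ms A_2$, then a field in $\ms K$ which
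splits some member of $\ms A_1$ splits every member of $\ms A_2$.
\item All classes in $\Br(k)$ of a given period $n$ have the same splitting
fields in $\ms K$. If $n>2$, this remains true when the function fields of
genus $0$ curves over $F$ are added to $\ms K$.
\end{enumerate}
\end{thm}

For example, $\mathbb Q$ has infinitely many division algebras of period and
index $n\geq3$. Over $F$ they remain pairwise nonisomorphic, of period and
index $n$, and no finite extension or curve of genus at most $1$ separates
them.

We will show that any saturated field has the stated property, beginning with
finite extensions.

\begin{lem}\label{finite}
Let $F$ be saturated, and let $\alpha,\beta\in\Br(F)$ with
$\per\beta\mid\per\alpha$. If a finite extension $K/F$ splits $\alpha$, then it
splits $\beta$.
\end{lem}
\begin{proof}
Let $Y$ be the Weil restriction of $(X_\beta)_K$ to $F$, so that
$Y(L)=X_\beta(K\otimes_FL)$. It is a smooth separated scheme of finite type
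\cite[\S7.6, Theorem~4 and Proposition~5]{BLR}. It is also geometrically
irreducible: with $R=K\otimes_F\overline F$, the set
$Y(\overline F)=\mathbb P^r(R)$ is the image of the open set of unimodular
vectors in the affine space $R^{r+1}$ over $\overline F$. So $Y$ is a variety.

For $j\geq1$, put $L=F(X_{\beta-j\alpha})$. Over the field $K\otimes_FL$ we have
$\beta=j\alpha=0$, so $Y(L)\neq\emptyset$. By \eqref{specialize} and
\eqref{amitsur},
\[
\Br(F(Y)/F)\subset\gen{\beta-j\alpha}\quad\text{for all } j\geq 1.
\]
Thus $Y$ is inert by Lemma~\ref{intersection}, and so $X_\beta(K)=Y(F)$ is
nonempty.
\end{proof}

For a curve $C/F$ with Jacobian $J$, let $x\in J(F(J))$ be the generic point,
and put
\[
\delta=\partial x\in\Br(F(J)).
\]
The next lemma allows $\delta$ to take over the role of $\alpha$.

\begin{lem}\label{generic period}
If $C$ has genus $1$, then $m=\per\delta$ kills $\Br(F(C)/F)$.
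\end{lem}
\begin{proof}
Let $p$ be the least positive degree of an element of $\Pic_C(F)$. This group
is generated by its elements of degree $p$, and these have $h^0=p$ by
Riemann--Roch. Hence $p$ kills $\Br(F(C)/F)$, by \eqref{obstruction} and
\eqref{determinant}. It remains to show that $p\mid m$, that is, to find an
invariant class of degree $m$.

As $\partial(mx)=0$, the class $mx$ contains a divisor on $C_{F(J)}$. Let $D$ be
its closure in $C\times J$. For $c\in C(F^s)$, restrict the class of $D$ to
$\{c\}\times J$ and add it up using the group law of $J$. This defines a Galois
equivariant map
\[
t\colon C(F^s)\longrightarrow J(F^s)=\Pic^0(C_{F^s}).
\]
To compute $t$, work over $F^s$, fix a point $o\in C(F^s)$, and let $\Gamma$ be
the graph of the isomorphism $C\to J$, $c\mapsto[c]-[o]$. On the generic fiber
of $C\times J\to J$, the divisor $\Gamma-\{o\}\times J$ has class $x$. So
$D-m\Gamma$ is linearly equivalent to a combination of fibers of the two
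projections. The contribution of such fibers to $t$ is constant, whence
\[
t(c)=m([c]-[o])+\text{constant}.
\]
The equivariant map $c\mapsto m[c]-t(c)$ is therefore constant, and its value
is an invariant class of degree $m$.
\end{proof}

\begin{lem}\label{genus one}
Let $F$ be saturated, and let $C/F$ be a curve. If $\beta\in\Br(F)$ and
$\per\beta\mid\per\delta$, then $K=F(C)$ splits $\beta$.
\end{lem}
\begin{proof}
Let $E$ be the function field of $X_{\beta-\delta}$ over $F(J)$. It is finitely
generated and regular over $F$, so $E=F(Y)$ for a variety $Y/F$. Suppose that
$\gamma\in\Br(E/F)$. By \eqref{amitsur}, we have
$\gamma_{F(J)}\in\gen{\beta_{F(J)}-\delta}$. Multiplication by $j\geq1$ on $J$
induces an $F$-embedding $F(J)\to F(J)$ which carries $x$ to $jx$, and hence
$\delta$ to $j\delta$. Applying it, we find
\[
\gamma_{F(J)}\in\gen{\beta_{F(J)}-j\delta}\quad\text{for all } j\geq1.
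\]
So $\gamma_{F(J)}=0$ by Lemma~\ref{intersection}, and $\gamma=0$ by
\eqref{specialize}, since $J(F)\neq\emptyset$. Thus $Y$ is inert, and has an
$F$-point.

The class $\beta_E=\delta_E$ is split by $E(C)=K(Y)$, by \eqref{obstruction}.
As $Y(K)\neq\emptyset$, applying \eqref{specialize} over $K$ gives $\beta_K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $F$ as in Proposition~\ref{saturation}. Lemma~\ref{finite} treats finite
extensions. If the function field of a genus $1$ curve splits $\alpha$, then
$\per\beta\mid\per\alpha\mid\per\delta$ by Lemma~\ref{generic period}, so it
splits $\beta$ by Lemma~\ref{genus one}. Since $F/k$ is inert it preserves
periods, and this gives the numbered assertions for $\ms K$. Finally, a curve
of genus $0$ is the Severi--Brauer variety of an algebra of degree $2$, so by
\eqref{amitsur} its function field splits no class of period greater than $2$.
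\end{proof}

\begin{rem}
The proof of \cite[Lemma~5.4]{KL} obtains the divisibility
$\per\alpha\mid\per\delta$ by taking $\alpha$ to lie in $\partial J(F)$. However,
$\partial J(F)$ is a proper subgroup of $\Br(F(C)/F)$ when the period and index
of $C$ differ \cite[Section~2]{CK}. Lemma~\ref{generic period} covers this case
as well, and so also completes that step of the original argument.
\end{rem}

\section{Splitting by curves of higher genus}

The genus played no part in Lemma~\ref{genus one}, and
Lemma~\ref{generic period} holds in every genus up to a factor of $4$. (For a
related statement about torsors of odd order, see Bhatt's appendix to
\cite{KL:IR}.) This leads to the following.

\begin{thm}\label{odd}
Let $F$ be saturated, and let $\alpha,\beta\in\Br(F)$, where $\per\beta$ is odd
and divides $\per\alpha$. If the function field of a curve $C/F$ of any genus
$g$ splits $\alpha$, then it splits $\beta$.
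\end{thm}
\begin{proof}
If $g=0$, then $2\alpha=0$ and $\beta=0$, so assume $g\geq1$. Define $m$, $p$
and $D$ as in Lemma~\ref{generic period} and its proof. By
Lemma~\ref{genus one}, it is enough to show that $4m\alpha=0$. If
$\lambda\in\Pic_C(F)$ has degree $p$, then by \eqref{determinant} both
$\chi(\lambda)=p+1-g$ and $\chi(-\lambda)=-p+1-g$ kill $\partial\lambda$. Hence
$2p\alpha=0$, and it remains to find an invariant class of degree $2m$.

Over $F^s$, choose a Poincar\'e bundle $\ms P$ on $C\times J$, and let a
subscript $c$ denote restriction to $\{c\}\times J$. By the autoduality of the
Jacobian \cite[\S6]{Milne}, the rule
$[c]-[c']\mapsto\ms P_c\otimes\ms P_{c'}^{-1}$ defines an isomorphism
$\theta\colon\Pic^0(C_{F^s})\to\Pic^0(J_{F^s})$. It does not depend on $\ms P$,
and so is Galois equivariant. Recall also that
$\ms N\mapsto\ms N\otimes[-1]^*\ms N^{-1}$ maps $\Pic(J_{F^s})$ into
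$\Pic^0(J_{F^s})$, and is the squaring map on the latter group
\cite[\S8]{Mum}. With $\ms M=\ms O(D)$, we may therefore define an equivariant
map on $C(F^s)$ by
\[
t(c)=\theta^{-1}\bigl(\ms M_c\otimes[-1]^*\ms M_c^{-1}\bigr).
\]
The bundles $\ms M$ and $\ms P^{\otimes m}$ agree on the generic fiber over $J$,
so they differ by a pullback from $J$. It follows that
$t(c)-t(c')=2m([c]-[c'])$. Thus $2m[c]-t(c)$ is independent of $c$, and is the
required class.
\end{proof}

We do not treat even periods in general, but the following shows that some
restriction is necessary.

\begin{ex}
Let $\alpha,\beta\in\Br(\mathbb Q)$ be the classes of two nonisomorphic
quaternion division algebras. Adjoining a cube root of a function with many
simple zeros, we find curves $C$ of arbitrarily large genus $g$ with a map of
degree $3$ to the conic of $\alpha$. For every inert extension $F/\mathbb Q$,
the field $F(C)$ splits $\alpha$ but not $\beta$.
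\end{ex}

Indeed, the class of a geometric point of the conic pulls back to a class
$\lambda\in\Pic_C(F)$ of degree $3$ with $\partial\lambda=\alpha_F$. For
$y\in J(F)$, apply \eqref{determinant} to $y$, $\lambda$ and $\lambda+y$. We see
that $\partial y$ is killed by $1-g$ and by $4-g$, hence by $3$. Given
$\nu\in\Pic_C(F)$, we may take $y=3\nu-(\deg\nu)\lambda$, and so
$9\,\partial\nu\in\gen{\alpha_F}$. If $F(C)$ split $\beta$, we would get
$\beta_F=9\beta_F\in\gen{\alpha_F}$, contradicting inertness.

\end{document}
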